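\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rge}{\operatorname{rge}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\suc}{\operatorname{suc}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\wrf}{\operatorname{wr}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathcal H}
\newcommand{\Lad}{\mathcal L}
\newcommand{\jj}{\mathbf j}
\newcommand{\eop}[1]{\unskip\nobreak\hfill$\bigstar_{\text{#1}}$}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
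\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{MainClaim}[Theorem]{Main Claim}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{Proof}[1]{\par\noindent{\bf Proof of the #1.}}{\par\bigskip}

\begin{document}

\title{The possible values of the first weakly reflecting cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weak reflection is a weakening of stationary reflection at points of a fixed
cofinality $\kappa$. D\v zamonja and Shelah showed that the first cardinal
$\wrf(\kappa)$ which weakly reflects at $\kappa$ is regular and that, modulo
assumptions close to 2-hugeness, it can be the successor of a singular
cardinal. We ask which regular cardinals occur. Given any regular uncountable
$\kappa$, a supercompact $\rho>\kappa$ and a regular $\lambda\ge\rho$, we force
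$GCH$, $\rho=\kappa^+$ and $\wrf(\kappa)=\lambda$, unless $\lambda=\mu^+$ with
$\aleph_0<\cf(\mu)<\kappa$. In the excluded case there is a compactness
theorem: under $GCH$, $\wrf(\kappa)=\mu^+$ is possible only if $\kappa$ is the
successor of a cardinal of cofinality $\cf(\mu)$. We show that this last
possibility occurs too. This determines the possible values of $\wrf(\kappa)$
under $GCH$ whenever $\kappa$ is not the successor of a singular cardinal of
uncountable cofinality. For example, $\wrf(\aleph_n)=\aleph_{\omega_m+1}$ is
consistent with $GCH$ iff $m=0$ or $m\ge n-1$.
\end{abstract}

\section{Introduction and the statement of the results.}

A stationary subset $S$ of a regular cardinal $\lambda$ reflects at
$\delta<\lambda$ if $S\cap\delta$ is stationary in $\delta$. Reflection at the
points of a given cofinality $\kappa$ can fail in a very uniform way. There may
be a single function $f:\lambda\to\kappa$ which is strictly increasing on a
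club of every such point, so that $\lambda$ splits into $\kappa$ sets none of
which reflects at cofinality $\kappa$. D\v zamonja and Shelah \cite{545}
called this strong non-reflection, and its negation weak reflection, and
applied these notions to guessing principles and saturated filters. They
proved that the first ordinal which weakly reflects at $\kappa$, which we
denote by $\wrf(\kappa)$, is a regular cardinal above $\kappa$. The notions
were studied further by Cummings, D\v zamonja and Shelah \cite{571} and by
Cummings and Shelah \cite{596}.

Which regular cardinals can be $\wrf(\kappa)$? The value $\kappa^+$ occurs in
Baumgartner's model \cite{Ba}. The main theorem of D\v zamonja and Shelah in
\cite{691} is that a successor of a singular cardinal can occur. They start
with an embedding $\jj$ whose strength is close to 2-hugeness and a successor
of singular $\kappa^*$ above its critical point, and force
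$\wrf(\kappa^*)=\jj(\kappa^*)$. They also give versions for inaccessible
cardinals, and versions in which $\kappa^*$ is afterwards made small. The other
closest result known to us is due to Cummings, Foreman and Magidor
\cite{CFM1}. From a supercompact cardinal they obtain a model where
$\square_{\aleph_n}$ holds for all $n$, while every stationary subset of
$\aleph_{\omega+1}$ consisting of points of cofinality $\omega$ reflects at
cofinality $\omega_1$. A $\square_\nu$-sequence carries strong non-reflection
from $\nu+1$ to $\nu^+$, by $\alpha\mapsto f(\otp(C_\alpha))$, so
$\wrf(\aleph_1)=\aleph_{\omega+1}$ in that model. In \cite{CFM3} the same
authors make square fail first at the least inaccessible.

Here we prescribe both $\kappa$ and $\wrf(\kappa)$, and keep $GCH$. It turns
out that one supercompact cardinal suffices outside of a certain range of
cofinalities, and that inside this range there is an obstruction in $ZFC$. We
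now give the exact definition and the statement.

\begin{Definition}\label{def}
Let $\aleph_0<\kappa=\cf(\kappa)$, let $\lambda$ be an ordinal, and let
$S^\lambda_\kappa=\{\delta<\lambda:\cf(\delta)=\kappa\}$. A function
$f:\lambda\to\kappa$ is a {\em witness on} $\lambda$ iff every
$\delta\in S^\lambda_\kappa$ has a club on which $f$ is strictly increasing.
We write $SNR(\lambda,\kappa)$ if there is a witness. Otherwise $\lambda$
{\em weakly reflects at} $\kappa$. The least $\lambda$ which weakly reflects at
$\kappa$, if there is one, is $\wrf(\kappa)$.
\end{Definition}

\begin{Theorem}\label{main}
(1) Assume $GCH$. Let $\kappa<\rho\le\lambda$ be regular uncountable
cardinals such that
\begin{description}
\item{(i)} $\rho$ is $\lambda$-supercompact,
\item{(ii)} $\lambda$ is not of the form $\mu^+$ with
$\aleph_0<\cf(\mu)<\kappa$.
\end{description}
\underline{Then} there is a generic extension with no new sequences of length
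$<\kappa$, in which cofinalities $\ge\rho$ are preserved, $GCH$ holds,
$\rho=\kappa^+$ and
\[
\wrf(\kappa)=\lambda.
\]

\noindent (2) Suppose that $\wrf(\kappa)=\mu^+$, where $\theta=\cf(\mu)$
satisfies $\aleph_0<\theta<\kappa$. \underline{Then}
\begin{description}
\item{(a)} every scale of length $\mu^+$ on $\mu$ has stationarily many points
of cofinality $\kappa$ which are not good,
\item{(b)} if $GCH$ holds, $\kappa$ is the successor of a cardinal of
cofinality $\theta$,
\item{(c)} with no assumption on cardinal arithmetic, $\kappa\le\theta^{+3}$
or $\kappa>\theta^{+\theta}$.
\end{description}

\noindent (3) Assume $GCH$. Let $\jj:V\to M$ be elementary with critical point
$\rho$, and let $\mu$ be a cardinal such that
\[
\aleph_0<\theta=\cf(\mu)<\rho<\mu<\jj(\rho)\quad\mbox{and}\quad
{}^{\jj(\mu^+)}M\subseteq M.
\]
\underline{Then} there is a generic extension with no new sequences of length
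$<\theta$, in which cofinalities $\ge\rho$ are preserved, $GCH$ holds, and for
$\kappa=\theta^+$ we have $\rho=\kappa^+$ and $\wrf(\kappa)=\mu^+$. There is
another such extension in which $\kappa$ is instead the successor of some
singular cardinal of cofinality $\theta$.
\end{Theorem}

For $\kappa=\aleph_1$ the requirement (ii) is vacuous. By (2)(b), it is also
exactly the right requirement when $\kappa$ is inaccessible or the successor
of a cardinal of countable cofinality. For successors of regulars the three
parts combine as follows.

\begin{Corollary}\label{cor}
(1) Assume $GCH$ and let $\jj$ witness that $\rho$ is 2-huge. Let $\tau<\rho$
and $\lambda\in[\rho,\jj(\rho))$ be infinite regular cardinals. The following
are equivalent.
\begin{description}
\item{(a)} Some generic extension, which adds no sequences of length $<\tau$
and preserves cofinalities $\ge\rho$, satisfies $GCH$, $\rho=\tau^{++}$ and
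$\wrf(\tau^+)=\lambda$.
\item{(b)} $\lambda$ is not of the form $\mu^+$ with $\aleph_0<\cf(\mu)<\tau$.
\end{description}

\noindent (2) Let $1\le n<\omega$ and $m<\omega$. Modulo the consistency of
$GCH$ with a 2-huge cardinal,
$GCH+\wrf(\aleph_n)=\aleph_{\omega_m+1}$ is consistent iff $m=0$ or
$m\ge n-1$.

\noindent (3) $ZFC$ proves that $\wrf(\aleph_n)\ne\aleph_{\omega_1+1}$ for
$5\le n<\omega$.
\end{Corollary}

\begin{Remark}
One case is not fully settled under $GCH$. If $\kappa$ is the successor of a
singular cardinal of uncountable cofinality $\theta$ and $\cf(\mu)=\theta$,
then Theorem \ref{main}(3) lets us prescribe $\mu$, but not $\kappa$ as well.
We also do not claim that the large cardinal assumptions are optimal. Some are
needed, as $\wrf(\kappa)=\mu^+$ implies the failure of $\square_\mu$.
\end{Remark}

The forcing for part (1) is an Easton product of variants of the forcing from
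\cite{571}, used after $\rho$ is collapsed. To show that $\lambda$ weakly
reflects, we need a chain of $\kappa$ conditions which has an upper bound and
decides a given name for a colouring in the same way stationarily often. The
general scheme, in which a generic chain is absorbed into the collapse, is that
of \cite{596} and \cite{CFM1}. The difficulty is that an upper bound exists only
if suitable values are written at the limit stages of the chain, and the
colouring may depend on these values. We use trees of conditions to show that
the values on any bounded set of coordinates can be changed harmlessly. When
$\lambda=\mu^+$ with $\kappa<\cf(\mu)<\mu$, the remaining values are supplied by a
generic ladder system.

In part (2) we move a witness from $\mu$ to $\mu^+$ along a scale. Good points
were used in this way for square-like sequences by Cummings, Foreman and
Magidor \cite{CFM2} and, at uncountable cofinality, by Levine \cite{Le}. Part
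(3) adapts two ideas of \cite{691}: a preparation by term forcings, and counting
the names which lie in a small elementary submodel.

We fix some notation and recall the basic facts.

\begin{Notation}
(1) $\Reg$ is the class of infinite regular cardinals. In a forcing notion,
$p\le q$ means that $q$ is the stronger condition. Increasing sequences of
conditions need not be strictly increasing.

\noindent (2) In the game $G(P,\varepsilon)$, players I and II choose
$p_\zeta\le q_\zeta$ respectively, for $\zeta<\varepsilon$. The move $p_0$ is
trivial, and $p_\zeta$ must extend all earlier moves. $P$ is
$\varepsilon$-{\em strategically closed} iff I has a strategy which lets her
move at every $\zeta<\varepsilon$. It is $(<\sigma)$-{\em strategically
closed} iff this holds for all $\varepsilon<\sigma$. In a
$(\tau+1)$-strategically closed forcing, the intersection of $\tau$ dense open
sets is dense.

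\noindent (3) A set of regular cardinals is an {\em Easton set} iff it is
bounded below every regular cardinal. An {\em Easton product} is a product
whose supports are the Easton sets.
\end{Notation}

\begin{Fact}[D\v zamonja and Shelah \cite{545}]\label{regular}
If some ordinal weakly reflects at $\kappa$, the least one is a regular
cardinal $>\kappa$.
\end{Fact}

\begin{Observation}\label{obs}
(1) A function $k:\kappa\to\kappa$ is strictly increasing on a club iff
$k(\xi)\ge\xi$ for club many $\xi$.

\noindent (2) Let $C$ be a club of a regular $\sigma>\kappa$, and let
$f_\varepsilon$ be a witness on $\varepsilon+1$ for each $\varepsilon\in C$.
Suppose that $f:\sigma\to\kappa$ is the identity on $\kappa$, and that
$f(\alpha)=f_{\min(C\setminus\alpha)}(\alpha)$ for
$\alpha\in\sigma\setminus(C\cup\kappa)$. Then $f$ is strictly increasing on a
club of every $\delta\in S^\sigma_\kappa$ which is not a limit point of $C$.
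Indeed, if $\delta>\kappa$ then $f$ agrees with $f_{\min(C\setminus\delta)}$
on a tail of $\delta$.
\end{Observation}

\section{Proofs.}

Most of this section is devoted to part (1) of Theorem \ref{main}. Parts (2)
and (3) and the Corollary follow at the end. Throughout, $\kappa$ is regular
and uncountable.

\begin{Definition}\label{block}
For regular $\sigma>\kappa$, the conditions of $\PP(\kappa,\sigma)$ are the
functions $r$ such that $\dom(r)$ is a closed bounded subset of the interval
$(\kappa,\sigma)$, $r(\alpha)<\alpha$ for all $\alpha\in\dom(r)$, and the
following holds. Every limit point $\delta$ of $\dom(r)$ of cofinality
$\kappa$ has a club $D\subseteq\dom(r)$ on which $r$ is strictly increasing,
and for which either
\begin{description}
\item{(a)} $r[D]\subseteq\kappa$, or
\item{(b)} $r\rest D$ is continuous and $\sup r[D]<\delta$.
\end{description}
The order is end-extension, and the trivial condition is $\emptyset$.
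\end{Definition}

Compatible conditions are comparable. Let $r$ be the union of a chain of fewer
than $\kappa$ conditions, and let $k<\kappa$. If the chain has no last element,
then $\gamma=\sup\dom(r)$ has cofinality $<\kappa$, so
$r\cup\{(\gamma,k)\}$ is an upper bound. We call it the $k$-{\em limit} of the
chain. If the chain has a last element, that element is its $k$-limit.

\begin{Claim}\label{strat}
$\PP(\kappa,\sigma)$ is $(<\sigma)$-strategically closed.
\end{Claim}

\begin{Proof}{Claim}
Let $\varepsilon<\sigma$. At successor stages, I adds to the domain a new point
above $\varepsilon$, with value $0$. At a limit stage $\zeta<\varepsilon$ she
takes the union of the previous moves and adds $(\gamma_\zeta,\zeta)$, where
$\gamma_\zeta$ is the supremum of its domain. If $\cf(\gamma_\zeta)=\kappa$,
then $D=\{\gamma_\eta:\eta<\zeta\mbox{ limit}\}$ satisfies (b).
\eop{\ref{strat}}
\end{Proof}

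The next claim is Easton's analysis, for strategic closure.

\begin{Claim}\label{easton}
Assume $GCH$. Let $J$ be a set of regular uncountable cardinals, and let $Q$ be
the Easton product of forcings $Q_\sigma$ $(\sigma\in J)$, where $Q_\sigma$ is
$(<\sigma)$-strategically closed of size $\le\sigma$. For regular $\tau$,
write $Q=Q_{\le\tau}\times Q_{>\tau}$.

\underline{Then} $|Q_{\le\tau}|\le\tau$, the forcing $Q_{>\tau}$ is
$(\tau+1)$-strategically closed, and $Q$ preserves cofinalities and $GCH$.
\end{Claim}

\begin{Proof}{Claim}
Supports in $Q_{\le\tau}$ have size $<\tau$, and $\tau^{<\tau}=\tau$. In
$Q_{>\tau}$, player I starts using her strategy at a coordinate when that
coordinate enters the support. This succeeds because a union of $\tau$ Easton
sets of cardinals $>\tau$ is an Easton set.

A nice $Q_{\le\tau}$-name for a $\tau$-sequence of ordinals has size
$\le\tau$, so $Q_{>\tau}$ adds no such names. Hence every $\tau$-sequence of
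ordinals in $V^Q$ lies in $V^{Q_{\le\tau}}$. It follows that no regular
cardinal above $\tau$ acquires cofinality $\tau$, and that $2^\tau=\tau^+$ in
$V^Q$. For singular $\nu$ we then have $2^\nu=\nu^{\cf(\nu)}$ in $V^Q$, and this
is $\nu^+$ by the same fact with $\tau=\cf(\nu)$.
\eop{\ref{easton}}
\end{Proof}

\begin{Claim}\label{snr}
Suppose that for every regular $\sigma\in(\kappa,\lambda)$ there is a function
$r$ on a club of $\sigma$ such that
$r\rest(\gamma+1)\in\PP(\kappa,\sigma)$ for all $\gamma<\sigma$.
\underline{Then} $SNR(\varepsilon,\kappa)$ holds for all $\varepsilon<\lambda$.
\end{Claim}

\begin{Proof}{Claim}
Otherwise $\sigma=\wrf(\kappa)$ is a regular cardinal in $(\kappa,\lambda)$, by
Fact \ref{regular}. Take $r$ for this $\sigma$ and let $C=\dom(r)$. Define
$f:\sigma\to\kappa$ outside $C$ as in Observation \ref{obs}(2), and on $C$ by
the recursion $f(\alpha)=f(r(\alpha))$. We show by induction on
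$\delta\in S^\sigma_\kappa$ that $f$ is strictly increasing on a club of
$\delta$, which is a contradiction.

We may assume that $\delta$ is a limit point of $C$. Let $D$ be as in
Definition \ref{block}. In case (a), $f\rest D=r\rest D$. In case (b), $r[D]$
is a club of some $\delta'<\delta$ of cofinality $\kappa$. By induction $f$ is
strictly increasing on a club $D'$ of $\delta'$, and hence on the club
$D\cap r^{-1}[D']$ of $\delta$.
\eop{\ref{snr}}
\end{Proof}

\begin{Notation}\label{setup}
Assume $GCH$ and let $\lambda>\kappa$ be regular.

\noindent (1) Let $I=\Reg\cap(\kappa,\lambda)$, and let $\PP$ be the Easton
product of $\PP(\kappa,\sigma)$ for $\sigma\in I$. We fix a $\PP$-name $\dot F$
for a function from $\lambda$ to $\kappa$.

\noindent (2) Let $X=\PP\times\lambda$, ordered coordinatewise. For regular
$\sigma\in[\kappa,\lambda)$ let $X_\sigma=\PP_{>\sigma}\times\lambda$, so
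$X_\kappa=X$. We write $x\in X$ as
$(x^{\le\sigma},x^{>\sigma})\in\PP_{\le\sigma}\times X_\sigma$. If
$x=(p,\alpha)$ and $\sigma\in I$, then $x(\sigma)$ means $p(\sigma)$.

\noindent (3) Let $h:I\to\kappa$, and let
$\bar x=\langle x_\eta:\eta<\xi\rangle$ be increasing in $X$, of limit length
$\xi<\kappa$. Then $\Lim_h(\bar x)$ is the condition of $\PP$ whose $\sigma$-th
coordinate is the $h(\sigma)$-limit of $\{x_\eta(\sigma):\eta<\xi\}$.
Sequences which are cofinal in each other have the same $\Lim_h$.
\end{Notation}

By the preceding claims, $\PP$ adds no $\kappa$-sequences, preserves
cofinalities and $GCH$, and forces $SNR(\varepsilon,\kappa)$ for all
$\varepsilon<\lambda$. Also $|X|=\lambda$, and $X_\sigma$ is
$(\sigma+1)$-strategically closed. Call a subset of a forcing notion
{\em somewhere dense} if it is dense above some condition, and {\em nowhere
dense} otherwise. A set is nowhere dense iff it is disjoint from a dense open
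set. So a union of $\sigma$ nowhere dense subsets of $X_\sigma$ is nowhere
dense.

\begin{Definition}\label{trees}
(1) Let $\sigma\in[\kappa,\lambda)$ be regular. A $\sigma$-{\em tree} is a
nonempty set $T$ of finite increasing sequences from $X$, closed under initial
segments, such that for every $t\in T$ the projection to $X_\sigma$ of
\[
\suc_T(t)=\{x:t\conc x\in T\}
\]
is somewhere dense. $T$ is {\em above} $p\in\PP$ iff all entries of its members
are $\ge(p,0)$. Branches are always infinite. Note that a $\sigma$-tree is a
$\sigma'$-tree for all regular $\sigma'\in[\sigma,\lambda)$.

\noindent (2) Let $h:I\to\kappa$ and $c<\kappa$. An increasing sequence
$\bar x=\langle(p_n,\alpha_n):n<\omega\rangle$ {\em omits} $(h,c)$ iff
\[
\Lim_h(\bar x)\forces\mbox{``}\dot F(\textstyle\sup_n\alpha_n)\ne c\mbox{''}.
\]

\noindent (3) A condition $p$ {\em secures} $(h,c)$ iff there is no
$\kappa$-tree above $p$ all of whose branches omit $(h,c)$. In this case every
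extension of $p$ also secures $(h,c)$.
\end{Definition}

The following is a case of the partition theorem for tagged trees of Rubin and
Shelah \cite{RuSh}. We include the proof.

\begin{Claim}\label{homog}
Let $T$ be a $\sigma$-tree and $\varphi:T\to Z$, where $|Z|\le\sigma$.
\underline{Then} there is a $\sigma$-tree $T'\subseteq T$ on which $\varphi(t)$
depends only on the length of $t$.
\end{Claim}

\begin{Proof}{Claim}
For $z\in{}^\omega Z$, let $U^0_z$ be the set of $t\in T$ with
$\varphi(t\rest k)=z(k)$ for all $k\le\lh(t)$. Let $U_z^{\varepsilon+1}$ consist
of those $t\in U^\varepsilon_z$ for which
\[
N^\varepsilon_z(t)=\{x^{>\sigma}:t\conc x\in U^\varepsilon_z\}
\]
is somewhere dense, and take intersections at limits. Suppose that for some $z$
the empty sequence is never removed. Then the $t\in U^0_z$ none of whose
initial segments, including $t$, is ever removed form the required tree.

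Suppose there is no such $z$. Say that $t$ has $z$-rank $\varepsilon$ if
$t\in U_z^\varepsilon\setminus U_z^{\varepsilon+1}$. In this case
$N^\varepsilon_z(t)$ is nowhere dense. As $\sigma^{\aleph_0}=\sigma$, there are
at most $\sigma$ such sets for each $t$, so some $x\in\suc_T(t)$ has
$x^{>\sigma}$ outside all of them. Build a branch $\bar x$ by making such a
choice at every step, and let $z(k)=\varphi(\bar x\rest k)$. Every
$\bar x\rest k$ is in $U^0_z$, and $\bar x\rest 0$ has a $z$-rank. If
$\bar x\rest k$ has $z$-rank $\varepsilon$, then
$\bar x\rest(k+1)\notin U^\varepsilon_z$, so it has a smaller $z$-rank. This
gives an infinite descending sequence of ordinals.
\eop{\ref{homog}}
\end{Proof}

\begin{Claim}\label{dense}
For all $h:I\to\kappa$ and $p\in\PP$, there are $q\ge p$ and $c<\kappa$ such
that $q$ secures $(h,c)$.
\end{Claim}

\begin{Proof}{Claim}
Suppose not. For a node $t$ of a $\kappa$-tree $T$, let $y_T(t)$ be a member of
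$\suc_T(t)$ above which $\suc_T(t)$ is dense. Starting from $(p,0)$, we build an
increasing sequence in $X$ in $\omega$ rounds. Each round is a play of
$G(X,\kappa+1)$ in which I follows her strategy, and II starts above the end of
the previous round. We also build, for each $c<\kappa$, a tree $T_c$ and a branch
through it.

At step $c$ of round $0$, let $(q,\alpha)$ be the current position. Choose a
$\kappa$-tree $T_c$ above $q$ all of whose branches omit $(h,c)$. Then
$y_{T_c}(\langle\rangle)$ is compatible with $(q,\alpha)$, and II plays a
common extension.

At step $c$ of a later round, we have built a node $t\in T_c$, and the current
position is above $y_{T_c}(t)$. Choose $x\in\suc_{T_c}(t)$ above the current
position, pass to the node $t\conc x$, and let II play $y_{T_c}(t\conc x)$.

Let $\bar x=\langle(p_n,\alpha_n):n<\omega\rangle$ list the ends of the rounds.
For each $c$, the branch through $T_c$ and $\bar x$ are cofinal in each other,
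so $\bar x$ omits $(h,c)$. Thus $\Lim_h(\bar x)$ forces that
$\dot F(\sup_n\alpha_n)$ differs from every $c<\kappa$, a contradiction.
\eop{\ref{dense}}
\end{Proof}

The next claim shows that securing depends very little on $h$. In cases (ii)
and (iii) we freeze more and more coordinates as we go up a tree, much as in
the proof by Foreman and Magidor \cite{FoMa} of mutual stationarity at
cofinality $\omega$.

\begin{Claim}\label{transfer}
Suppose that $p$ secures $(h,c)$ and that $h':I\to\kappa$. Assume one of the
following:
\begin{description}
\item{(i)} for some regular $\sigma^*\in[\kappa,\lambda)$, the functions $h$ and
$h'$ agree above $\sigma^*$,
\item{(ii)} $\lambda=\mu^+$ and $\cf(\mu)=\aleph_0$,
\item{(iii)} $\lambda$ is inaccessible.
\end{description}
\underline{Then} $p$ secures $(h',c)$.
\end{Claim}

\begin{Proof}{Claim}
Let $T$ be a $\kappa$-tree above $p$ all of whose branches omit $(h',c)$. We
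shall build a $\kappa$-tree $T^*$ above $p$ all of whose branches omit $(h,c)$.

Call a $\sigma$-tree $U$ {\em frozen at} $\sigma$ if the sequence
$\langle a_n^{\le\sigma}:n<\omega\rangle$ is the same for all branches $\bar a$
of $U$. Since $|\PP_{\le\sigma}|\le\sigma$, Claim \ref{homog} shows that every
$\sigma$-tree contains one which is frozen at $\sigma$. For such $U$, choose
$w(U,\sigma)\in X$ as follows. Its part in $\PP_{\le\sigma}$ is the common
restriction of the conditions $\Lim_{h'}(\bar a)$, for branches $\bar a$ of $U$.
Its part in $X_\sigma$ is a member of
$\{a^{>\sigma}:\langle a\rangle\in U\}$ above which this set is dense. Note that
$w(U,\sigma)\ge a$ for some $\langle a\rangle\in U$.

We define $T^*$ by recursion. To each $s\in T^*$ we attach a node $t_s\in T$ of
the same length, a regular $\sigma_s\in[\kappa,\lambda)$, a $\sigma_s$-tree
$U_s\subseteq\{u:t_s\conc u\in T\}$ frozen at $\sigma_s$, and an element
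$z_s\in X$ which is above $w_s=w(U_s,\sigma_s)$ and above all entries of $s$.

The cardinals $\sigma_s$ do not decrease along $T^*$, and are chosen as
follows. In case (i), $\sigma_s=\sigma^*$. In case (ii),
$\sigma_s=\mu_{\lh(s)}$, for a fixed increasing sequence
$\langle\mu_n:n<\omega\rangle$ of regular cardinals $\ge\kappa$ cofinal in
$\mu$. In case (iii), $\sigma_s$ bounds the supports of all entries of $t_s$.

For $s=\langle\rangle$, take any $U_s\subseteq T$ frozen at $\sigma_s$ and let
$z_s=w_s$. Given $s$, let $\suc_{T^*}(s)$ be the set of $x\ge z_s$ such that
\[
x^{>\sigma_s}=a^{>\sigma_s}\quad\mbox{for some }\langle a\rangle\in U_s .
\]
This set is dense above $z_s$, because $z_s\ge w_s$. For each such $x$ fix such
an $a$, and put $s'=s\conc x$ and $t_{s'}=t_s\conc a$. Choose a
$\sigma_{s'}$-tree $U_{s'}\subseteq\{u:\langle a\rangle\conc u\in U_s\}$ frozen
at $\sigma_{s'}$, and let
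\[
z_{s'}=(x^{\le\sigma_s},\,w_{s'}^{>\sigma_s}).
\]
Then $z_{s'}$ is above both $x$ and $w_{s'}$.

[Why? We have $w_{s'}\ge a$, and $a$ agrees with $x$ above $\sigma_s$. Also
$w_{s'}^{\le\sigma_s}=w_s^{\le\sigma_s}\le x^{\le\sigma_s}$, since $U_s$ is
frozen at $\sigma_s$.]

So $T^*$ is a $\kappa$-tree above $p$. Let $\bar x$ be a branch of $T^*$, let
$s_n=\bar x\rest n$, and let $\bar a=\bigcup_nt_{s_n}$. Then $\bar a$ is a
branch of $T$ with the same ordinal coordinates as $\bar x$, and
$\langle a_m:m\ge n\rangle$ is a branch of $U_{s_n}$. As $\bar a$ omits
$(h',c)$, it suffices to show that $\Lim_{h'}(\bar a)\le\Lim_h(\bar x)$.

Let $\tau\in I$. If $\tau\le\sigma_{s_n}$ for some $n$, then
\[
\Lim_{h'}(\bar a)(\tau)=w_{s_n}(\tau)\le x_n(\tau)\le\Lim_h(\bar x)(\tau).
\]
Otherwise $x_n(\tau)=a_n(\tau)$ for all $n$. In case (i) we then have
$h(\tau)=h'(\tau)$, so the two limits agree at $\tau$. In case (ii) there is no
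such $\tau$. In case (iii) all the $a_n(\tau)$ are trivial.
\eop{\ref{transfer}}
\end{Proof}

So far we have used only $GCH$. We now isolate the two further properties that
we need from the model in which $\PP$ is defined. The first is a form of the
axiom $MA^+$ for closed forcing of Foreman, Magidor and Shelah \cite{FMS}.

\begin{Definition}\label{principles}
(1) $(*)_{\kappa,\lambda}$ is the following statement. Let
$R\subseteq{}^{<\kappa}\lambda$ be nonempty, closed under initial segments and
under unions of chains of length $<\kappa$, and without maximal elements. Let
$A\subseteq R$. Suppose that $R$, ordered by extension, forces that for its
generic branch $b$ the set
\[
S_b=\{\xi<\kappa:b\rest(\xi+1)\in A\}
\]
is stationary. Then $R$ has a branch $b$ of length $\kappa$ with $S_b$
stationary.

\noindent (2) A {\em ladder} is a strictly increasing function $\ell$ from
$\kappa$ to the ordinals. A set $\Lad$ of ladders is {\em free below} $\gamma$
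iff there is $e:\gamma\to\kappa$ such that $e(\ell(\xi))$ tends to $\kappa$ as
$\xi\to\kappa$, for every $\ell\in\Lad$ with $\rge(\ell)\subseteq\gamma$.

\noindent (3) For regular $\theta>\kappa$, the statement
$(**)_{\kappa,\theta}$ says that there is a set $\Lad$ of ladders into $\theta$
which is free below every $\gamma<\theta$ and has the following property.
Whenever $\Phi$ assigns an unbounded subset of $\theta$ to each member of
${}^{<\kappa}\theta$, there is $\ell\in\Lad$ with
$\ell(\xi)\in\Phi(\ell\rest\xi)$ for all $\xi<\kappa$.
\end{Definition}

\begin{Claim}\label{ladders}
Assume $GCH$ and let $\theta>\kappa$ be regular. \underline{Then}
$(**)_{\kappa,\theta}$ is forced by a $(<\theta)$-strategically closed forcing
$\LL$ of size $\theta$, in which compatible conditions are comparable and
chains of size $\le\kappa$ have upper bounds.
\end{Claim}

\begin{Proof}{Claim}
A condition is a pair $(\gamma,\Lad)$, where $\gamma<\theta$ and $\Lad$ is a set
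of ladders into $\gamma$ which have distinct suprema, such that $\Lad$ is free
below $\gamma$. We call $\gamma$ its length. Let
$(\gamma,\Lad)\le(\gamma',\Lad')$ iff $\gamma\le\gamma'$ and
$\Lad=\{\ell\in\Lad':\rge(\ell)\subseteq\gamma\}$. Clearly $|\LL|=\theta$, and
compatible conditions are comparable.

Let $(\gamma,\Lad)$, with $\gamma<\theta$, be the coordinatewise union of a
chain with no last element. Suppose that $\gamma$ has a club $D$ none of whose
limit points is the supremum of a member of $\Lad$. Then $(\gamma,\Lad)$ is a
condition.

[Why? For $\varepsilon\in D$, let $e_\varepsilon$ show that $\Lad$ is free below
$\varepsilon$. Put $e(\beta)=e_\varepsilon(\beta)$ for
$\varepsilon=\min(D\setminus(\beta+1))$. On a tail of a ladder from $\Lad$ with
supremum $\delta$, the function $e$ agrees with $e_{\min(D\setminus\delta)}$.]

If $\cf(\gamma)\le\kappa$, any club of order type $\cf(\gamma)$ will serve as
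$D$, so chains of size $\le\kappa$ have upper bounds. For strategic closure, I
increases the length at successor stages and plays the union at limit stages.
The lengths of her earlier moves then form a suitable $D$.

The generic set of ladders is free below every $\gamma<\theta$. Suppose that
$l_0$ forces $\dot\Phi$ to be as in Definition \ref{principles}(3). Taking
unions at limits, build increasing $l_\xi=(\gamma_\xi,\Lad_\xi)$ and ordinals
$\ell(\xi)\in[\gamma_\xi,\gamma_{\xi+1})$ for $\xi<\kappa$, such that
$l_{\xi+1}$ forces $\ell(\xi)\in\dot\Phi(\ell\rest\xi)$. Let $(\gamma,\Lad)$ be
the union, with freeness shown by $e$. Redefine $e(\ell(\xi))$ to be $\xi$.
Each member of $\Lad$ is bounded below $\gamma$, so fewer than $\kappa$ of its
points are affected. Hence $(\gamma,\Lad\cup\{\ell\})$ is a condition above all
the $l_\xi$, and it forces that $\ell$ is as required.
\eop{\ref{ladders}}
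\end{Proof}

\begin{Fact}[see {\cite[\S14]{Cu}}]\label{absorb}
If $\lambda^{<\kappa}=\lambda>\kappa$ and $Q$ is a $(<\kappa)$-closed forcing of
size $\le\lambda$, then $Q\times\Col(\kappa,\lambda)$ is forcing equivalent to
$\Col(\kappa,\lambda)$.
\end{Fact}

\begin{Claim}\label{prep}
Assume $GCH$, and let $\kappa<\rho\le\lambda$ be regular with $\rho$
$\lambda$-supercompact. Let $G_0$ be generic for $\Col(\kappa,{<}\rho)$. In
$V[G_0]$, let $\LL$ be trivial or as in Claim \ref{ladders} for some
$\theta\le\lambda$, and let $G_1$ be generic for $\LL$.

\underline{Then} $W=V[G_0][G_1]$ satisfies $GCH$ and $(*)_{\kappa,\lambda}$.
\end{Claim}

\begin{Proof}{Claim}
$GCH$ is clear. Let $\jj:V\to M$ have critical point $\rho$, with
$\jj(\rho)>\lambda$ and ${}^\lambda M\subseteq M$. Let $R,A\in W$ be as in
Definition \ref{principles}(1), and let $b$ be $R$-generic over $W$. The forcing
$\LL*\dot R$ has a dense $(<\kappa)$-closed subset of size $\le\lambda$, and we
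may take this subset to be in $M[G_0]$.

Force over $W[b]$ with $\Col(\kappa,[\rho,\jj(\rho)))$. By Fact \ref{absorb},
applied in $M[G_0]$, the resulting model has the form $V[G^*]$, where $G^*$ is
generic for $\Col(\kappa,{<}\jj(\rho))$, extends $G_0$, and satisfies
$G_1,b\in M[G^*]$. Since $(<\kappa)$-closed forcing preserves stationary subsets
of $\kappa$, the set $S_b$ is stationary in $V[G^*]$, and so in $M[G^*]$.

Lift the embedding to $\jj:V[G_0]\to M[G^*]$. As $\jj\rest\lambda\in M$, the set
$\jj[G_1]$ belongs to $M[G^*]$. There it is a chain in $\jj(\LL)$ of size
$\le\kappa$, so it has an upper bound. Forcing above this bound, we lift the
embedding to $\jj:W\to M^*$, where $M^*$ has the same subsets of $\kappa$ as
$M[G^*]$. The sequence $\jj\circ b$ is in $M^*$, and
$(\jj\circ b)\rest\xi=\jj(b\rest\xi)$ for $\xi<\kappa$. So it is a branch of
$\jj(R)$, and the set of $\xi$ with $(\jj\circ b)\rest(\xi+1)\in\jj(A)$ is
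$S_b$, which is stationary in $M^*$. By elementarity, $W$ has a branch as
required.
\eop{\ref{prep}}
\end{Proof}

We return to the setting of Notation \ref{setup}. Call a sequence
$\langle h_\xi:\xi<\kappa\rangle$ of functions from $I$ to $\kappa$
{\em divergent} iff for each $\sigma\in I$ we have $h_\xi(\sigma)\ge\xi$ for club
many $\xi$.

\begin{Claim}\label{chain}
Assume $(*)_{\kappa,\lambda}$. Suppose that $\langle h_\xi:\xi<\kappa\rangle$ is
divergent and that $p$ secures $(h_\xi,c)$ for all $\xi<\kappa$.

\underline{Then} there are $q\ge p$ and $\delta\in S^\lambda_\kappa$ such that
$q$ forces $\dot F$ to have the value $c$ on a stationary subset of $\delta$.
\end{Claim}

\begin{Proof}{Claim}
Let $R$ be the set of increasing sequences
$u=\langle(p_\xi,\alpha_\xi):\xi<\zeta\rangle$ in $X$ such that $\zeta<\kappa$,
every $p_\xi$ extends $p$, the $\alpha_\xi$ are strictly increasing and
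continuous, and
\[
p_\xi\ge\Lim_{h_\xi}(u\rest\xi)\quad\mbox{for all limit }\xi<\zeta.
\]
Let $A$ be the set of $u\in R$ which have a last entry $(p',\alpha)$ with
$p'\forces$ ``$\dot F(\alpha)=c$''. As $|X|=\lambda$, we can regard $R$ as a tree
of the kind considered in $(*)_{\kappa,\lambda}$.

We first show that $R$ forces $S_b$ to be stationary. Suppose that some
$u_{\langle\rangle}\in R$ of successor length forces $\dot C$ to be a club
disjoint from $S_b$. We define a $\kappa$-tree $T$ above $p$, together with
$u_t\in R$ of successor length for $t\in T$. Let
$\suc_T(t)=\{x:u_t\conc x\in R\}$, which is somewhere dense. For $x$ in this set,
let $u_{t\conc x}$ extend $u_t\conc x$ and force that $\dot C$ meets the
interval $[\lh(u_t),\lh(u_{t\conc x}))$. By Claim \ref{homog} there is a
$\kappa$-tree $T'\subseteq T$ on which $\lh(u_t)$ depends only on $\lh(t)$. Let
$\xi<\kappa$ be the supremum of these countably many lengths.

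As $p$ secures $(h_\xi,c)$, some branch $\bar x$ of $T'$ does not omit
$(h_\xi,c)$. Let $\alpha$ be the supremum of its ordinal coordinates, and let
$p'\ge\Lim_{h_\xi}(\bar x)$ force $\dot F(\alpha)=c$. The condition
$u=\bigcup_nu_{\bar x\rest n}$ has length $\xi$ and forces $\xi\in\dot C$.
Moreover $u$ and $\bar x$ are cofinal in each other. So $u\conc(p',\alpha)$ is a
member of $A$, and it forces $\xi\in\dot C\cap S_b$. This is a contradiction.

By $(*)_{\kappa,\lambda}$, there is a branch
$\langle(p_\xi,\alpha_\xi):\xi<\kappa\rangle$ of $R$ such that $p_\xi$ forces
$\dot F(\alpha_\xi)=c$ for stationarily many $\xi$. The $p_\xi$ have an upper
bound $q$.

[Why? The union of their supports is an Easton set, so we may consider a single
$\sigma\in I$ at which $\langle p_\xi(\sigma):\xi<\kappa\rangle$ is not eventually
constant. Let $r$ be the union of this sequence, and for $\xi\le\kappa$ let
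$\gamma_\xi=\sup\bigcup_{\eta<\xi}\dom(p_\eta(\sigma))$. For a club of limit
$\xi<\kappa$, the sequence is not eventually constant below $\xi$. On this club
$\xi\mapsto\gamma_\xi$ is strictly increasing and continuous, and
$r(\gamma_\xi)=h_\xi(\sigma)$. By divergence and Observation \ref{obs}(1),
clause (a) of Definition \ref{block} holds at $\gamma_\kappa<\sigma$. So
$r\cup\{(\gamma_\kappa,0)\}$ is a condition.]

Since $\PP$ adds no $\kappa$-sequences, $q$ and $\delta=\sup_\xi\alpha_\xi$ are
as required.
\eop{\ref{chain}}
\end{Proof}

\begin{MainClaim}\label{mainclaim}
Assume $GCH$ and $(*)_{\kappa,\lambda}$. If $\lambda=\mu^+$ with $\mu$ singular,
assume that $\cf(\mu)\in\{\aleph_0,\kappa\}$, or that $\cf(\mu)>\kappa$ and
$(**)_{\kappa,\cf(\mu)}$ holds.

\underline{Then} $\PP$ forces that $\lambda$ weakly reflects at $\kappa$.
\end{MainClaim}

\begin{Proof}{Main Claim}
Let $\dot F$ and $p_0\in\PP$ be arbitrary. It suffices to find $p\ge p_0$, a
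colour $c$ and a divergent sequence as in Claim \ref{chain}. In the first two
cases, use Claim \ref{dense} to choose $p\ge p_0$ and $c$ such that $p$ secures
$(h,c)$, where $h$ is constantly $0$.

\underline{Case 1}. $\lambda$ is inaccessible, or $\lambda=\mu^+$ with $\mu$
regular or of countable cofinality.

Let $h_\xi$ be constantly $\xi$. By Claim \ref{transfer}, $p$ secures every
$(h_\xi,c)$. When $\mu$ is regular we use clause (i) there, with
$\sigma^*=\mu$.

In the remaining cases $\lambda=\mu^+$ with $\mu$ singular. Let
$\theta=\cf(\mu)$, and let $\langle\mu_i:i<\theta\rangle$ be an increasing
sequence of regular cardinals $>\kappa$ cofinal in $\mu$.

\underline{Case 2}. $\theta=\kappa$.

Let $h_\xi(\sigma)=\xi$ for $\sigma\le\mu_\xi$, and $h_\xi(\sigma)=0$ otherwise.
This sequence is divergent, and $p$ secures every $(h_\xi,c)$ by Claim
\ref{transfer}(i).

\underline{Case 3}. $\theta>\kappa$.

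Let $\Lad$ exemplify $(**)_{\kappa,\theta}$, and for $i<\theta$ let
$e_i:i\to\kappa$ show that $\Lad$ is free below $i$. For $\sigma\in I$, let
$i(\sigma)$ be the least $i$ with $\sigma\le\mu_i$. For $\beta<\theta$ define
\[
h^\beta(\sigma)=
\begin{cases}
e_{i(\sigma)}(\beta)&\mbox{if }\beta<i(\sigma),\\
0&\mbox{otherwise.}
\end{cases}
\]
Let $B(q,c)$ be the set of $\beta<\theta$ such that some extension of $q$ secures
$(h^\beta,c)$. There are $p_1\ge p_0$ and $c$ such that $B(q,c)$ is unbounded
in $\theta$ for every $q\ge p_1$.

[Why? Otherwise, for each $c$ the set of $q$ with $B(q,c)$ bounded is open and
dense above $p_0$. Some $q$ lies in all $\kappa$ of these sets. But
$\bigcup_{c<\kappa}B(q,c)=\theta$ by Claim \ref{dense}, and $\theta>\kappa$ is
regular.]

Fix a winning strategy for I in $G(\PP,\kappa+1)$. We define $\Phi(s)$ for
$s\in{}^{<\kappa}\theta$ by recursion on the length. Call $s$ admissible if
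$s(\eta)\in\Phi(s\rest\eta)$ for all $\eta<\lh(s)$. To each admissible $s$ we
attach a partial play by the strategy, which extends those attached to the
initial segments of $s$ and ends with the move $p_s$ of I at stage $\lh(s)$.
For the empty sequence we let $p_s=p_1$ instead. Put $\Phi(s)=B(p_s,c)$. For
$\beta\in\Phi(s)$, the play attached to $s\conc\beta$ continues with II choosing
an extension of $p_s$ which secures $(h^\beta,c)$. For inadmissible $s$ let
$\Phi(s)=\theta$.

There is $\ell\in\Lad$ all of whose proper initial segments are admissible. The
attached plays cohere, and the move of I at stage $\kappa$ is a condition
$p\ge p_1$ which secures $(h^{\ell(\xi)},c)$ for all $\xi<\kappa$. Let
$i^*=\sup\rge(\ell)<\theta$, and put
\[
h_\xi(\sigma)=
\begin{cases}
\xi&\mbox{if }\sigma\le\mu_{i^*},\\
h^{\ell(\xi)}(\sigma)&\mbox{if }\sigma>\mu_{i^*}.
\end{cases}
\]
By Claim \ref{transfer}(i), $p$ secures every $(h_\xi,c)$. If
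$\sigma>\mu_{i^*}$, then $\rge(\ell)\subseteq i(\sigma)$. So
$h_\xi(\sigma)=e_{i(\sigma)}(\ell(\xi))$ tends to $\kappa$, and is therefore
$\ge\xi$ for club many $\xi$. Hence the sequence is divergent.
\eop{\ref{mainclaim}}
\end{Proof}

\noindent{\em Proof of the Theorem, part (1).}
Force with $\Col(\kappa,{<}\rho)$. If in the extension $\lambda=\mu^+$ with
$\kappa<\cf(\mu)<\mu$, go on to force with the $\LL$ of Claim \ref{ladders} for
$\theta=\cf(\mu)$. No sequences of length $<\kappa$ have been added, so
assumption (ii) still holds. By Claims \ref{ladders} and \ref{prep}, the
resulting model $W$ satisfies the assumptions of the Main Claim. Now force with
$\PP$ as defined in $W$. By Claims \ref{easton}, \ref{snr} and
\ref{mainclaim}, the final model is as required.
\eop{\ref{main}(1)}

\bigskip

We turn to part (2). Let $\lambda=\mu^+=\wrf(\kappa)$, with
$\aleph_0<\theta=\cf(\mu)<\kappa$. Then $\mu>\kappa$. Let
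$\langle\mu_i:i<\theta\rangle$ be any increasing sequence of regular cardinals
$>\kappa$ cofinal in $\mu$. For ordinal functions on $\theta$, the relations
$<^*$ and $=^*$ are taken modulo bounded sets.

An {\em exact upper bound} of a $<^*$-increasing sequence is a $<^*$-upper bound
$u$ such that every $v<^*u$ is $<^*$ some member of the sequence. Given a
$<^*$-increasing $\bar g=\langle g_\alpha:\alpha<\lambda\rangle$ in
$\prod_i\mu_i$, a point $\delta\in S^\lambda_\kappa$ is {\em good} iff
$\bar g\rest\delta$ has an exact upper bound $u$ with $\cf(u(i))=\kappa$ for all
$i$. A scale is such a $\bar g$ which is cofinal in the product, but we shall not
need cofinality.

\begin{Fact}[Shelah]\label{eub}
Let $\langle g_\xi:\xi<\kappa\rangle$ be $<^*$-increasing in
$\prod_{i<\theta}\mu_i$.
\begin{description}
\item{(1)} If $\kappa>2^\theta$, the sequence has an exact upper bound
\cite[Lemma 24.10]{Jech}.
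\item{(2)} Suppose that $\kappa\ge\theta^{+4}$, and that every $\xi<\kappa$ of
cofinality $\theta^{+3}$ has a club $E$ with $\sup_{\eta\in E}g_\eta<^*g_\xi$.
Then the sequence has an exact upper bound $u$ with $\cf(u(i))>\theta$ for all
$i$ \cite[Theorem 2.15 and Lemma 2.19]{AbMa}.
\end{description}
\end{Fact}

\begin{Claim}\label{compact}
For every $<^*$-increasing $\langle g_\alpha:\alpha<\lambda\rangle$ in
$\prod_i\mu_i$, stationarily many $\delta\in S^\lambda_\kappa$ are not good.
\end{Claim}

\begin{Proof}{Claim}
Let $f$ be a witness on $\mu$. For $\alpha<\lambda$ of cofinality $\omega$,
choose $\langle\beta_n:n<\omega\rangle$ cofinal in $\alpha$, and let
\[
\hat g_\alpha(i)=\sup_ng_{\beta_n}(i)<\mu_i,\qquad
F(\alpha)=\sup_{i<\theta}f(\hat g_\alpha(i))<\kappa.
\]
We extend $F$ to other cofinalities as in \cite[Theorem 4.1]{596}. If
$\omega<\cf(\alpha)<\kappa$, fix a club of $\alpha$ of order type $\cf(\alpha)$,
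and let $F(\alpha)$ be the supremum of the values of $F$ at its points of
cofinality $\omega$. Elsewhere let $F(\alpha)=0$.

We show that $F$ is strictly increasing on a club of each good $\delta$. Let $u$
be the exact upper bound. For each $i$, let
$\langle u_\zeta(i):\zeta<\kappa\rangle$ enumerate a club of $u(i)$, and let
$\langle\alpha_\zeta:\zeta<\kappa\rangle$ enumerate a club of $\delta$. By
exactness and $\theta<\kappa$, the functions $u_\zeta$ and the functions
$g_{\alpha_\zeta}$ are $<^*$-cofinal in each other. In particular
$u_\zeta<^*g_\delta$ for all $\zeta$, and a single $i^*<\theta$ shows this for
unboundedly many $\zeta$. So $u(i)\le g_\delta(i)<\mu$ for $i\ge i^*$, and $f$ is
strictly increasing on a club of each of these $u(i)$. Hence there is a club $C$
of limit $\zeta<\kappa$ such that
\begin{description}
\item{$(\alpha)$} $f(u_\zeta(i))\ge\zeta$ for all $i\ge i^*$,
\item{$(\beta)$} $\langle u_\eta:\eta<\zeta\rangle$ and
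$\langle g_\alpha:\alpha<\alpha_\zeta\rangle$ are $<^*$-cofinal in each other.
\end{description}

Suppose that $\zeta\in C$ has cofinality $\omega$. Then $\hat g_{\alpha_\zeta}$
and $u_\zeta$ are the pointwise suprema of two countable families which are
$<^*$-cofinal in each other. As $\theta$ is regular and uncountable,
$\hat g_{\alpha_\zeta}=^*u_\zeta$. So $F(\alpha_\zeta)\ge\zeta$.

Suppose that $\zeta$ is a limit point of $C$ of uncountable cofinality. The
fixed club of $\alpha_\zeta$ contains $\alpha_\eta$ for unboundedly many
$\eta\in C\cap\zeta$ of cofinality $\omega$, so again $F(\alpha_\zeta)\ge\zeta$.
By Observation \ref{obs}(1), $F$ is strictly increasing on a club of $\delta$.

Now suppose that all points of cofinality $\kappa$ in some club
$E\subseteq(\kappa,\lambda)$ were good. Redefining $F$ outside $E$ as in
Observation \ref{obs}(2), we would get a witness on $\lambda$, a contradiction.
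\eop{\ref{compact}}
\end{Proof}

\noindent{\em Proof of the Theorem continued, part (2).}
Clause (a) follows from Claim \ref{compact}. For the other clauses, recall that
any $\mu$ members of $\prod_i\mu_i$ have a $<^*$-upper bound in the product.
So we can choose a $<^*$-increasing $\langle g_\alpha:\alpha<\lambda\rangle$ such
that, for every limit $\alpha$ of cofinality $<\kappa$, the function $g_\alpha$
is pointwise above the supremum of the $g_\beta$ over some club of $\alpha$. We
show that if (b) or (c) fails, then every $\delta\in S^\lambda_\kappa$ is good.
This contradicts Claim \ref{compact}.

If (b) fails then $\kappa>\theta^+=2^\theta$, and if (c) fails then
$\kappa\ge\theta^{+4}$. So Fact \ref{eub}, applied along a club of $\delta$,
gives an exact upper bound $u$ of $\bar g\rest\delta$. We may assume that $u$ is
nowhere $0$. The following sets are bounded in $\theta$:
\begin{description}
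\item{$(\gamma)$} $\{i:\cf(u(i))>\kappa\}$,
\item{$(\delta)$} any $B\subseteq\theta$ such that $\prod_{i\in B}u(i)$ has a
pointwise cofinal subset of size $<\kappa$.
\end{description}

[Why? On the first set, one function below $u$ eventually dominates a cofinal
family of $\kappa$ members of $\bar g\rest\delta$. By exactness this function is
itself $<^*$ one of them. For $B$, exactness gives $\alpha<\delta$ such that
$g_\alpha$ eventually dominates every member of the cofinal subset. But
$g_\alpha<^*u$, so some member eventually bounds $g_\alpha\rest B$.]

It remains to see that $B^*=\{i:\cf(u(i))<\kappa\}$ is bounded.

Suppose that (b) fails. If $\tau^\theta<\kappa$, then
$B_\tau=\{i:\cf(u(i))\le\tau\}$ is bounded by $(\delta)$. If $\kappa$ is
inaccessible, or $\kappa=\nu^+$ with $\cf(\nu)>\theta$, then $B^*$ is one such
$B_\tau$. If $\kappa=\nu^+$ with $\cf(\nu)<\theta$, then $\nu$ is singular and
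$B^*$ is the union of $\cf(\nu)$ such sets. In all cases $B^*$ is bounded.

Suppose that (c) fails. By Fact \ref{eub}(2) we may assume that
$\cf(u(i))>\theta$ for all $i$. For regular $\tau\in(\theta,\kappa)$, the product
of the $u(i)$ over $\{i:\cf(u(i))=\tau\}$ has a cofinal subset of size
$\le\tau$, so this set is bounded. As $\kappa<\theta^{+\theta}$, there are fewer
than $\theta$ such $\tau$. So $B^*$ is bounded.
\eop{\ref{main}(2)}

\bigskip

For part (3), fix $\jj$, $\rho$, $\mu$ and $\theta$ as in its assumptions, and
let $\lambda=\mu^+$. The cardinal $\kappa$ is provided by the next claim.

\begin{Claim}\label{embed}
There is a singular $\nu<\rho$ of cofinality $\theta$ with the following
property $E(\nu,\mu)$. For all $D\subseteq\HH(\mu^+)$ and $a\in\HH(\mu^+)$, there
are $\bar D$ and an elementary
\[
\pi:(\HH(\nu^+),\in,\bar D)\to(\HH(\mu^+),\in,D)
\]
which is the identity on $\theta+1$ and has $a$ in its range.
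\end{Claim}

\begin{Proof}{Claim}
By the closure of $M$, we have $\jj(\mu^+)=\jj(\mu)^+$, and the set
$H=\HH(\jj(\mu)^+)$ is the same in $V$ and in $M$. Moreover $M$ contains
$\jj\rest H$ and all subsets of $H$. Let $D\subseteq H$ and $a\in H$. In $M$, the
map $\jj\rest H$ is an elementary embedding of $(H,\in,D)$ into
$(\jj(H),\in,\jj(D))$, which is the identity on $\theta+1$ and has $\jj(a)$ in its
range. Since $H=\jj(\HH(\mu^+))$, elementarity gives the instance of
$E(\mu,\jj(\mu))$ for $D$ and $a$.

So $E(\mu,\jj(\mu))$ holds in $V$, and by closure it holds in $M$. As
$\mu<\jj(\rho)$ is singular of cofinality $\theta$, a second use of elementarity
gives $\nu$.
\eop{\ref{embed}}
\end{Proof}

Fix such a $\nu$, and let $\kappa=\nu^+$ as computed in $V$.

\begin{Definition}\label{terms}
(1) Let $\sigma$ be regular, and let $B\in\HH(\sigma)$ be a forcing notion which
forces $\kappa'<\sigma$ to be regular and uncountable. The term forcing
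$Y(B,\kappa',\sigma)$ consists of the $B$-names in $\HH(\sigma)$ which are forced
to be conditions of $\PP(\kappa',\sigma)$. We let $y\le y'$ iff
$\forces_B$ ``$y\le y'$''.

\noindent (2) For regular $\sigma\in(\theta,\nu)$, let $Z_\sigma$ be the product,
with supports of size $<\sigma$, of all the cones
$\{y'\in Y(B,\kappa',\sigma):y'\ge y\}$. Here $(B,\kappa',y)$ ranges over all
suitable triples, and $y$ is the trivial condition of its cone.

\noindent (3) $Z$ is the Easton product of the $Z_\sigma$.
\end{Definition}

Every $B$-name for a condition of $\PP(\kappa',\sigma)$ is forced to equal one in
$\HH(\sigma)$. Using names for the strategies of Claim \ref{strat}, we see that
$Y(B,\kappa',\sigma)$ is $(<\sigma)$-strategically closed. It has size
$\le\sigma$, and there are at most $\sigma$ triples. So $Z_\sigma$ is also
$(<\sigma)$-strategically closed of size $\le\sigma$. By Claim \ref{easton}, $Z$
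preserves cofinalities and $GCH$, and adds no $\theta$-sequences.

\bigskip

\noindent{\em Proof of the Theorem continued, part (3).}
Let $B$ be the iteration
\[
Z*\Col(\theta,\nu)*\Col(\kappa,{<}\rho)*\PP(\kappa,\rho).
\]
For the second extension in the statement, omit $\Col(\theta,\nu)$. That collapse
has size $\nu^{<\theta}=\nu$, so it makes $\kappa=\theta^+$. In both versions $B$
adds no sequences of length $<\theta$, preserves cofinalities $\ge\rho$, and
forces $GCH$, the regularity of $\kappa$, and $\rho=\kappa^+$. We may take
$B\in\HH(\rho^+)$.

In $V^B$, let $Q$ be the Easton product of $\PP(\kappa,\sigma)$ over the regular
$\sigma\in(\rho,\mu)$. By Claims \ref{easton} and \ref{snr}, $Q$ preserves
cofinalities and $GCH$, and forces $SNR(\varepsilon,\kappa)$ for all
$\varepsilon<\lambda$. It remains to show that $\lambda$ weakly reflects at
$\kappa$ in $V^{B*\dot Q}$.

In $V$, let $Y$ be the Easton product of $Y(B,\kappa,\sigma)$ over the regular
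$\sigma\in(\rho,\mu)$. We view its members as $B$-names for conditions of $Q$.
Since $|B|\le\rho$, the coordinates which can be in the support of a given name
for a condition form an Easton set. So every such name is forced to equal a
member of $Y$.

Let $\dot F$ be a $B*\dot Q$-name for a function from $\lambda$ to $\kappa$, and
let $y_0\in Y$. Let $D$ be the set of triples $(y,\alpha,\dot c)$ such that
$y\in Y$, $\alpha<\lambda$, $\dot c\in\HH(\rho^+)$ is a $B$-name, and $B$ forces
that $y$ decides $\dot F(\alpha)$ to be $\dot c$. By the maximal principle, for
each $\alpha$ the set of $y$ with some $(y,\alpha,\dot c)\in D$ is dense in $Y$.

Take $\pi$ and $\bar D$ as in Claim \ref{embed}, with
\[
\pi(\bar B,\bar\kappa,\bar\rho,\bar y_0)=(B,\kappa,\rho,y_0).
\]
Then $\pi(\nu)=\mu$, $\theta<\bar\kappa<\bar\rho<\nu$ and
$\bar B\in\HH(\bar\rho^+)$. The definition of $Y$ in $\HH(\lambda)$, when read in
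$\HH(\kappa)$ with these parameters, defines the Easton product $\bar Y$ of
$Y(\bar B,\bar\kappa,\sigma)$ over the regular $\sigma\in(\bar\rho,\nu)$. The cone
of $\bar Y$ above $\bar y_0$ is a factor of $Z$: at the coordinate $\sigma$, take
the factor indexed by $(\bar B,\bar\kappa,\bar y_0(\sigma))$.

Let $G$ be any $B$-generic filter. Then $V[G]$ contains a filter $K$ which is
$\bar Y$-generic over $V$, with $\bar y_0\in K$. In $V[G]$, the directed set
$\{\pi(\bar y)^G:\bar y\in K\}$ has an upper bound $q\in Q$.

[Why? The set has size $\le\kappa<\rho$, so the union of the supports is an
Easton set. Let $\sigma\in(\rho,\mu)$ be regular. Since $\cf^V(\nu)=\theta$ and
$\pi$ is the identity on $\theta+1$, the set $\pi[\nu]$ is cofinal in $\mu$. So
$\sigma\le\pi(\bar\sigma)$ for some $V$-regular $\bar\sigma<\nu$. Now
$\pi(\bar y)(\sigma)$ depends only on the restriction of $\bar y$ to the
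coordinates $\le\bar\sigma$, and there are at most $\bar\sigma<\kappa$ such
restrictions. So at the coordinate $\sigma$ we have a chain of fewer than
$\kappa$ conditions, and we take its $0$-limit.]

Note that $q\ge y_0^G$. By elementarity and genericity, for each $\xi<\kappa$
there are $\bar y\in K$ and $\dot c_\xi\in\HH(\bar\rho^+)^V$ with
$(\bar y,\xi,\dot c_\xi)\in\bar D$. So $q$ forces
$\dot F(\pi(\xi))=\pi(\dot c_\xi)^G$. There are at most
$(\bar\rho^+)^V<\kappa$ possible $\dot c_\xi$. Hence in $V[G]$ the name
$\dot c_\xi$ is constant on a stationary set $S\subseteq S^\kappa_\omega$.

The ordinal $\delta=\sup\pi[\kappa]<\lambda$ has cofinality $\kappa$. The points
of $S$ have cofinality $\omega$ already in $V$, so $\pi$ is continuous at them,
and $\pi[S]$ is stationary in $\delta$. It remains so after forcing with $Q$,
which adds no $\kappa$-sequences. As $q$ forces $\dot F$ to be constant on
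$\pi[S]$, it forces that $\dot F$ is not a witness. Since $\dot F$, $y_0$ and $G$
were arbitrary, we are done.
\eop{\ref{main}}

\bigskip

\begin{Proof}{Corollary}
(1) Suppose that $\lambda=\mu^+$ with $\aleph_0<\cf(\mu)<\tau$. This persists in
any extension as in (a), where $\tau$ is still regular. That contradicts Theorem
\ref{main}(2)(b) for $\kappa=\tau^+$. Conversely, assume (b). If $\lambda=\mu^+$
with $\cf(\mu)=\tau>\aleph_0$, use Theorem \ref{main}(3). Otherwise use Theorem
\ref{main}(1) with $\kappa=\tau^+$.

(2) The cases $0<m<n-1$ are excluded by Theorem \ref{main}(2)(b). If $m=n-1>0$,
use Theorem \ref{main}(3) with $\mu=\rho^{+\omega_m}$. In the other cases use
Theorem \ref{main}(1) with $\kappa=\aleph_n$ and $\lambda=\rho^{+\gamma+1}$. Here
$\gamma$ is the ordinal which becomes $\omega_m$, that is, $\gamma=\omega_m$ if
$m\le n$ and $\gamma=\rho^{+(m-n-1)}$ if $m>n$.

(3) This is Theorem \ref{main}(2)(c) with $\theta=\aleph_1$.
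\eop{\ref{cor}}
\end{Proof}

\end{document}
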